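\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vol}{\operatorname{Vol}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[Monotonicity of central diagonal sections]{A short proof of the monotonicity of central diagonal sections of the $n$-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cube, sections, volume, concavity}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartha, Fodor and Gonz\'alez Merino that the volume of the central section of the unit cube in $\mathbb{R}^n$ orthogonal to a main diagonal increases strictly with $n$ for $n\geq 3$. First we show that the even derivatives of the parallel section function are alternately concave and convex near the centre. Then we compare two consecutive dimensions by integration by parts. The argument needs no asymptotic expansion, no numerical estimate and no computer.
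\end{abstract}

\maketitle

\section{Introduction}

Write $C^n=[-\frac12,\frac12]^n$, and let $H_n$ be the hyperplane $x_1+\dots+x_n=0$ in $\mathbb{R}^n$. This note concerns the dependence of
\[
I(n):=\vol_{n-1}(C^n\cap H_n)
\]
on the dimension. It is classical that $I(n)\to\sqrt{6/\pi}$, see P\'olya \cite{P} and Hensley \cite{H}. Ball \cite{B} proved that no hyperplane section of $C^n$ has volume larger than $I(2)=\sqrt2$.

The parallel sections of the cube are described by the even functions
\begin{equation}\label{def}
f_1=\mathbf{1}_{[-1,1]},\qquad f_{n+1}(x)=\frac12\int_{x-1}^{x+1}f_n(y)\,dy .
\end{equation}
Indeed, $f_n/2$ is the density of the sum of $n$ independent uniform random variables on $[-1,1]$. Hence $I(n)=\sqrt n\,f_n(0)$, and Fourier inversion gives the Laplace--P\'olya formula
\begin{equation}\label{fourier}
f_n(x)=\frac2\pi\int_0^{\infty}\left(\frac{\sin t}{t}\right)^n\cos(xt)\,dt,\qquad n\geq 2.
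\end{equation}

Several inequalities between the numbers $f_n(0)$ fall just short of the monotonicity of $I(n)$. Aliev \cite{A} showed that $I(n+1)/I(n)\geq\sqrt{n/(n+1)}$. The bound $f_{n+2}(0)/f_n(0)>n/(n+1)$ is due to Lesieur and Nicolas \cite{LN} for even $n$, and to Ambrus and G\'argy\'an \cite{AG2}, whose argument is combinatorial, for all $n\geq2$. Monotonicity itself was established by Bartha, Fodor and Gonz\'alez Merino \cite{BFG}. They apply Laplace's method to \eqref{fourier}, bound the seventh derivative of an inverse function by interval arithmetic, and check the dimensions up to $145$ by computer. Pournin \cite{Po} extended this method to non-central sections, building on the same computer-verified bounds. We are not aware of an earlier proof that avoids machine computation.

Our aim is to give such a proof.

\begin{theorem}[Bartha, Fodor and Gonz\'alez Merino \cite{BFG}]\label{main}
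For every integer $n\geq3$, we have $I(n)<I(n+1)$.
\end{theorem}

In fact, we obtain the stronger inequality
\begin{equation}\label{ratio}
\frac{f_n(0)}{f_{n+1}(0)}\leq 1+\frac{1}{2(n+1)}+\frac{3}{8(n+1)^2},\qquad n\geq3,
\end{equation}
whose right-hand side is the beginning of the binomial series of $\bigl(1-\frac1{n+1}\bigr)^{-1/2}$. Combined with the limit above, Theorem~\ref{main} recovers a bound of K\"onig and Koldobsky \cite{KK}.

\begin{corollary}
If $n\geq 3$, then $I(n)<\sqrt{6/\pi}$, and the constant cannot be lowered.
\end{corollary}

In Section~\ref{sec:concave} we prove a concavity property of the derivatives of $f_n$ on $[-1,1]$. In Section~\ref{sec:final} we deduce \eqref{ratio} and Theorem~\ref{main}. Both sections rely only on \eqref{def}, \eqref{fourier} and calculus.

\section{Proof of the concavity near the centre}\label{sec:concave}

Fix $n\geq2$, and put $m=\lfloor n/2\rfloor-1$. For $0\leq k\leq m$ we have $2k-n\leq-2$, so \eqref{fourier} may be differentiated $2k$ times under the integral sign. This gives the even, continuous functions
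\[
g_k(x):=(-1)^kf_n^{(2k)}(x)=\frac2\pi\int_0^\infty t^{2k-n}\sin^n t\,\cos(xt)\,dt .
\]
The key to Theorem~\ref{main} is the case $k=1$ of the next statement.

\begin{theorem}\label{concave}
The functions $g_0,\dots,g_m$ are non-negative and concave on $[-1,1]$.
\end{theorem}

We first relate the value of $g_k$ at $1$ to its mean. For $k=0$ the identity below is a special case of a recursion of Thompson \cite{T}, on which the work of Ambrus and G\'argy\'an \cite{AG1,AG2} is also based.

\begin{lemma}\label{mean}
For $0\leq k\leq m$,
\[
g_k(1)=\frac{n-2k}{n+1}\int_0^1g_k(x)\,dx .
\]
\end{lemma}

\begin{proof}
Since $t^{2k-n}\sin^{n+1}t$ tends to $0$ both at $0$ and at $\infty$, integration by parts gives
\[
\int_0^\infty t^{2k-n}\sin^nt\,\cos t\,dt=\frac{n-2k}{n+1}\int_0^\infty t^{2k-n}\sin^nt\,\frac{\sin t}{t}\,dt .
\]
Now substitute $\frac{\sin t}{t}=\int_0^1\cos(xt)\,dx$ and apply Fubini's theorem.
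\end{proof}

\begin{proof}[Proof of Theorem~\ref{concave}]
By \eqref{def} and induction, $f_n$ is a polynomial of degree at most $n-1$ between any two consecutive points of $n+2\mathbb{Z}$. So on $[-1,1]$ the even function $g_m$ has the form $a+b|x|$ if $n$ is even, and $a+bx^2$ if $n$ is odd. In both cases there is a sign $\varepsilon\in\{-1,1\}$ such that $\varepsilon g_m$ is concave on $[-1,1]$.

Suppose that $\varepsilon g_k$ is concave on $[-1,1]$. Being even, it attains its minimum $\mu$ on this interval at $x=1$. Lemma~\ref{mean} gives $\mu\geq\frac{n-2k}{n+1}\,\mu$, which forces $\mu\geq0$. Thus $\varepsilon g_k\geq0$ on $[-1,1]$. If $k\geq1$, it follows that $\varepsilon g_{k-1}$ is concave there, because $g_{k-1}''=-g_k$.

By downward induction, all the functions $\varepsilon g_k$ are concave and non-negative on $[-1,1]$. Finally, $g_0(0)=f_n(0)>0$ shows that $\varepsilon=1$.
\end{proof}

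\section{Proof of Theorem~\ref{main}}\label{sec:final}

Let $n\geq3$, and abbreviate
\[
N=n+1,\qquad f=f_n,\qquad A=f_{n+1}(0)=\int_0^1f(x)\,dx>0 .
\]
We prove \eqref{ratio}. For $n=3$ we have $f(x)=(3-x^2)/4$ on $[-1,1]$, so $f(0)/A=9/8=1+\frac1{2N}$, and \eqref{ratio} holds. Assume from now on that $n\geq4$, so that $m\geq1$, and set
\[
p(x):=\int_0^1g_1(sx)\,ds .
\]
By Theorem~\ref{concave}, $p$ is even and concave on $[-1,1]$. On $[0,1]$ it is a polynomial, and derivatives below refer to this polynomial. Consequently,
\begin{equation}\label{bounds}
p(x)\geq p(1)\quad\text{and}\quad p'(x)\geq p'(1)\qquad\text{for }0\leq x\leq1 .
\end{equation}

Since $f'(0)=0$, we have $xp(x)=-f'(x)$, and hence $p+xp'=g_1$ on $[0,1]$. Lemma~\ref{mean} with $k=0$ and $k=1$ says that $f(1)=\frac nNA$ and $g_1(1)=\frac{n-2}{N}\,p(1)$. Therefore
\begin{align}
p'(1)&=g_1(1)-p(1)=-\frac{3}{N}\,p(1),\label{slope}\\
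\int_0^1x\,p(x)\,dx&=f(0)-f(1)=f(0)-A+\frac AN,\label{first}\\
\int_0^1x^2p(x)\,dx&=-\int_0^1xf'(x)\,dx=A-f(1)=\frac AN.\label{second}
\end{align}
By \eqref{second} and the first inequality in \eqref{bounds}, we have $p(1)\leq 3A/N$. Now subtract $\frac32$ times \eqref{second} from \eqref{first}, integrate by parts, and use the second inequality in \eqref{bounds} together with \eqref{slope}:
\begin{align*}
f(0)-\left(1+\frac1{2N}\right)A
&=\int_0^1\left(x-\frac32x^2\right)p(x)\,dx
=-\frac12\int_0^1(x^2-x^3)\,p'(x)\,dx\\
&\leq-\frac{p'(1)}{24}=\frac{p(1)}{8N}\leq\frac{3A}{8N^2}.
\end{align*}
This is \eqref{ratio}.

All coefficients of the series $(1-y)^{-1/2}=1+\frac12y+\frac38y^2+\cdots$ are positive. Taking $y=1/N$, we conclude that for every $n\geq3$,
\[
\frac{f_n(0)}{f_{n+1}(0)}<\left(1-\frac1N\right)^{-1/2}=\sqrt{\frac{n+1}{n}},
\]
that is, $I(n)<I(n+1)$. \qed

\medskip

\noindent{\em Remark.}\, Up to a constant factor, $p(x)=-f_n'(x)/x$ is the density, at distance $x$ from the origin, of the sum of $n$ independent uniform unit vectors in $\mathbb{R}^3$. Such sums are a familiar tool in cube slicing; see Tang and Tkocz \cite{TT} and the references there. For $n=2$ we have $p(x)=1/(2x)$ on $(0,1]$, which is not concave. This is where the argument breaks down, as it must, since $I(2)>I(3)$.

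\begin{thebibliography}{BFG21}

\bibitem[Ali21]{A}
I. Aliev, \emph{On the volume of hyperplane sections of a $d$-cube}, Acta Math. Hungar. \textbf{163} (2021); arXiv:2004.00873.

\bibitem[AG24a]{AG1}
G. Ambrus and B. G\'argy\'an, \emph{Non-diagonal critical central sections of the cube}, Adv. Math. \textbf{441} (2024); arXiv:2307.03792.

\bibitem[AG24b]{AG2}
G. Ambrus and B. G\'argy\'an, \emph{Estimates on the decay of the Laplace--P\'olya integral}, arXiv:2412.12835 (2024).

\bibitem[Bal86]{B}
K. Ball, \emph{Cube slicing in $\mathbb{R}^n$}, Proc. Amer. Math. Soc. \textbf{97} (1986), 465--473.

\bibitem[BFG21]{BFG}
F. A. Bartha, F. Fodor and B. Gonz\'alez Merino, \emph{Central diagonal sections of the $n$-cube}, Int. Math. Res. Not. IMRN (2021), 2861--2881; arXiv:2005.08292.

\bibitem[Hen79]{H}
D. Hensley, \emph{Slicing the cube in $\mathbb{R}^n$ and probability}, Proc. Amer. Math. Soc. \textbf{73} (1979), 95--100.

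\bibitem[KK19]{KK}
H. K\"onig and A. Koldobsky, \emph{On the maximal perimeter of sections of the cube}, Adv. Math. \textbf{346} (2019), 773--804.

\bibitem[LN92]{LN}
L. Lesieur and J.-L. Nicolas, \emph{On the Eulerian numbers $M_n=\max_{1\leq k\leq n}A(n,k)$}, European J. Combin. \textbf{13} (1992), 379--399.

\bibitem[P\'ol13]{P}
G. P\'olya, \emph{Berechnung eines bestimmten Integrals}, Math. Ann. \textbf{74} (1913), 204--212.

\bibitem[Pou24]{Po}
L. Pournin, \emph{Deep sections of the hypercube}, arXiv:2407.04637 (2024).

\bibitem[TT26]{TT}
C. Tang and T. Tkocz, \emph{Szarek and Ball made simple}, arXiv:2610.28384 (2026).

\bibitem[Tho66]{T}
R. Thompson, \emph{Evaluation of $I_n(b)=2\pi^{-1}\int_0^\infty(\sin x/x)^n\cos(bx)\,dx$ and of similar integrals}, Math. Comp. \textbf{20} (1966), 330--332.

\end{thebibliography}

\end{document}
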